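\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{latexsym}

\newcommand{\N}{{\mathfrak n}_f}
\newcommand{\DCA}{{\mathcal C}_{A}([0,1])}
\newcommand{\R}{\mathbb R}

\title{Lower bounds for quasianalytic functions.
\\ A short way to the Remez inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nazarov, Sodin and Volberg proved a Remez inequality for functions
$f$ from Denjoy-Carleman classes, with the Bang degree $\N$ in
place of the degree of a polynomial. We give a short
self-contained proof of their theorem. It consists of one
interpolation polynomial, Rolle's theorem, and an induction on the
order of the derivative.

The proof also gives more. The exponent $2\N$ becomes $\N+1$, and
the constant, which depended on the regularity of the class,
becomes absolute.
\end{abstract}

\bigskip
\centerline{\sc \S1. Background and the result}

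\bigskip
Write $\|f\|_E$ for $\sup_E|f|$, and $|E|$ for the Lebesgue
measure of $E$. If $E$ is a subset of positive measure of an
interval $I$, then, according to Remez \cite{Remez}, polynomials
of degree $d$ satisfy
$$
\|P\|_I \le \left(\frac{4|I|}{|E|}\right)^d \|P\|_E\,.
$$
A smooth function may vanish on $E$, so in general one can only
expect an inequality with a remainder term which contains a higher
derivative (see \cite[(4.1)]{NSV} and \cite{Yomdin}). For
quasianalytic functions the remainder can be removed. Our aim is
to do this as directly as possible.

Fix a non-decreasing function $A:[1,\infty)\to(0,\infty)$, and let
$$
M_0=1,\qquad M_j=A(1)A(2)\cdots A(j)\,.
$$
The class $\DCA$ consists of the real functions $f\in
C^\infty([0,1])$ with $\|f^{(j)}\|_{[0,1]}\le M_j$ for all
$j\ge 0$. Complex values are allowed as well, see 4.2.

\medskip\par\noindent{\bf Definition }(\cite{NSV}){\bf .}
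For $f\in\DCA$, $f\not\equiv 0$, the {\em Bang degree} $\N$ is the
supremum of the integers $N$ for which
$$
\sum_{\log \|f\|^{-1}_{[0,1]}<j\le N}\frac1{A(j)}<e\,.
\eqno (1.1)
$$

\medskip
In the quasianalytic case, $\sum 1/A(j)=\infty$, this number is
finite. We assume throughout only that $\N<\infty$, since
otherwise there is nothing to prove. For $A\in C^1$, put
$$
\gamma(m)=\sup_{1\le s\le m}\frac{sA'(s)}{A(s)}\,,\qquad
\Gamma(m)=4e^{4+\gamma(m)}.
$$
Here is the main result of \cite{NSV}, under its original name.

\medskip\par\noindent{\bf Theorem B }(Nazarov, Sodin,
Volberg){\bf .} {\em Let $f\in\DCA$, $\N\ge 1$. If $E$ is a subset
of positive measure of an interval $I\subset[0,1]$, then
$$
\|f\|_I\le\left(\frac{\Gamma(2\N)|I|}{|E|}\right)^{2\N}\|f\|_E\,.
\eqno (1.2)
$$
}

\medskip
The condition $\N\ge1$ is tacit in \cite{NSV}: $\Gamma(0)$ is not
defined, and with exponent zero the inequality is false (see 4.1).

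The proof in \cite{NSV} starts from Bang's pointwise norm and a
count of its level crossings. It then shows that on short
intervals the interpolation remainder of order $2\N$ is less than
$\frac12\|f\|_I$. This takes V.~Markov's inequality for a Taylor
polynomial, and a comparison of the numbers $M_j/j!$ which brings
in $\gamma$. A separate dyadic argument handles long intervals.
Rainer extended the theorem to several variables \cite{Rainer1,
Rainer2}, and adapted the same proof to vector-valued functions
\cite[Appendix~B]{Rainer2}. Jaye and Mitkovski
\cite[Remark~2.6]{JM} noted that a qualitative version follows by
compactness, but this gives no control of the constant.

We prove the following statement, in which nothing is required of
$A$ beyond monotonicity.

\medskip\par\noindent{\bf Theorem C. }{\em Let $f\in\DCA$. If $E$
is a subset of positive measure of an interval $I\subset[0,1]$,
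then
$$
\|f\|_I\le\left(\frac{4e^3|I|}{|E|}\right)^{\N+1}\|f\|_E\,.
\eqno (1.3)
$$
}

\medskip
Theorem~B follows: if $\N\ge1$, then $\N+1\le2\N$, and
$4e^3<\Gamma(2\N)$ because $\gamma\ge0$.

The main point is not to fix the order of the remainder in
advance. We show that, for {\em some} $k\le\N+1$, the a priori
bound $M_k$ is itself controlled by $\|f\|_E$. Then the remainder
of that order is controlled by $\|f\|_E$ too, whatever the length
of $I$. Nothing has to be absorbed, and bounds of different orders
need not be compared.

The tools have a history. Interpolation at well-spaced points of
$E$ is taken from \cite[\S4]{NSV}. The idea of following zeroes of
successive derivatives, with steps of length $1/(eA(j))$, is due
to Bang \cite{Bang}; see also \cite[\S\S2--3]{NSV} and
\cite[\S3]{Rainer1}. Lemma~2.1 below is a version of his estimate
which tolerates approximate zeroes. Integrating downward from a
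high derivative is familiar from the elementary proofs of the
Denjoy-Carleman theorem \cite{Bang0}, \cite{Cohen},
\cite[Section~1.3]{Hormander}. No result of these works is used in
the proof.

\bigskip\centerline{\sc \S2. Bang's estimate with approximate
zeroes}

\bigskip
From now on, $n=\N+1$, and $x_*\in[0,1]$ is a point where $|f|$
attains its maximum.

\medskip\par\noindent{\bf Lemma 2.1. }{\em If $x_*\ge y_1\ge
y_2\ge\dots\ge y_n\ge0$, then for some $k$, $1\le k\le n$,
$$
|f^{(k-1)}(y_k)|>e^{-n}\,y_k\,M_k\,.
\eqno (2.2)
$$
}

\medskip
We shall majorize the derivatives by truncated exponentials
$$
\varphi_\lambda(u)=\min\{1,\,e^{\lambda u-1}\},\qquad
0<\lambda<\infty,
$$
and by $\varphi_\infty$, the indicator function of $[0,\infty)$.
Only one property of these functions is needed; it is checked at
the end of the section.

\medskip\par\noindent{\bf Claim 2.3. }{\em If $0<\mu<\infty$ and
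$\mu\le\lambda\le\infty$, then
$$
\int_{-\infty}^v\varphi_\lambda(u)\,du\le\frac{e^{\mu v-1}}{\mu}\,,
\qquad v\in\R\,.
$$
}

\medskip\par\noindent{\em Proof of the lemma:}
Let $K$ be the integer part of $\log\|f\|^{-1}_{[0,1]}$. Then
$|f(x_*)|>e^{-K-1}$ and, by the definition of $\N$,
$$
\sum_{j=K+1}^n\frac1{A(j)}\ge e\,.
$$
We may assume that $A(1)=\dots=A(K+1)$. Indeed, replacing $A$ by
$\max\{A,A(K+1)\}$ does not change $\N$ and does not decrease any
$M_j$, so it preserves the hypothesis and strengthens (2.2). Put
$$
\mu_j=eA(j),\qquad t_j=\frac1{\mu_j}+\dots+\frac1{\mu_n}\,,
\qquad 1\le j\le n,
$$
and $\mu_{n+1}=\infty$, $t_{n+1}=y_{n+1}=0$. Then
$$
t_1\ge 1+K/\mu_1\,.
\eqno (2.4)
$$
Our majorants are
$$
F_j(t)=\varphi_{\mu_{j+1}}(t-t_{j+1}),\qquad 0\le j\le n\,.
$$
On $[0,\infty)$ we have $F_n=1$, while $\mu_{j+1}t_{j+1}\le n-j$
for $j<n$. Hence
$$
F_j(t)\ge e^{-n},\qquad t\ge0,\quad 1\le j\le n\,.
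\eqno (2.5)
$$

Suppose that (2.2) fails for every $k$. We show, for
$j=n,n-1,\dots,0$, that
$$
|f^{(j)}(t)|\le M_jF_j(t),\qquad y_{j+1}\le t\le1\,.
\eqno (2.6)
$$
For $j=n$ this is the a priori bound. If (2.6) holds for some
$j\ge1$, then for $y_j\le t\le1$
\begin{eqnarray*}
|f^{(j-1)}(t)| &\le& e^{-n}y_jM_j+M_j\int_{y_j}^tF_j
\ \stackrel{(2.5)}{\le}\ M_j\int_{-\infty}^tF_j \\ \\
&\le& \frac{M_j}{\mu_j}\,e^{\mu_j(t-t_{j+1})-1}
\ =\ M_{j-1}\,e^{\mu_j(t-t_j)-1}.
\end{eqnarray*}
The second line uses Claim~2.3, and then $M_j/\mu_j=M_{j-1}/e$ and
$t_j-t_{j+1}=1/\mu_j$. Since also $|f^{(j-1)}|\le M_{j-1}$, we
obtain (2.6) for $j-1$.

Now take $j=0$ and $t=x_*$ in (2.6). By (2.4),
$$
|f(x_*)|\le e^{\mu_1(1-t_1)-1}\le e^{-K-1},
$$
a contradiction. \hfill $\Box$

\medskip\par\noindent{\em Proof of Claim 2.3:}
If $\lambda=\infty$ or $\lambda v\ge1$, the integral equals
$\max\{v,0\}$, and we use $\mu v\le e^{\mu v-1}$. Otherwise it
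equals $e^{\lambda v-1}/\lambda$, and the function $s\mapsto
e^{sv-1}/s$ decreases on $(0,\lambda]$, its logarithmic derivative
being $v-1/s<0$. \hfill $\Box$

\bigskip\centerline{\sc \S3. Proof of Theorem~C}

\bigskip
We may take $I$ closed. Put
$$
\rho=\frac{|I|}{|E|}\ge1,\qquad h=\frac{|E|}{2n}\,,\qquad
\Lambda=e^n(4\rho)^{n-1}\|f\|_E\,.
$$
There are three steps: we interpolate $f$ on $E$, find the order
$k$, and estimate the remainder of that order.

\medskip\par\noindent{\bf Step 1. Interpolation.}
At least half of $E$ lies on one side of $x_*$. After the
reflection $x\mapsto1-x$, if necessary, $|E\cap[0,x_*]|\ge nh$.
For $1\le i\le n$, let $x_i$ be the smallest $x$ with
$|E\cap[0,x]|=ih$. These points lie in the closure of $E$, so
$x_i\in I$ and $|f(x_i)|\le\|f\|_E$. Moreover,
$$
h\le x_1<\dots<x_n\le x_*,\qquad |x_i-x_j|\ge|i-j|\,h\,.
\eqno (3.1)
$$
Consider the Lagrange polynomial
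$$
P(x)=\sum_{i=1}^nf(x_i)\prod_{j\ne i}\frac{x-x_j}{x_i-x_j}\,.
$$
By Leibniz's rule, the $m$-th derivative of $\prod_{j\ne
i}(x-x_j)$ is bounded on $I$ by $n^m|I|^{n-1-m}$. The
corresponding denominator is at least $(i-1)!\,(n-i)!\,h^{n-1}$ in
absolute value. Since
$$
\sum_{i=1}^n\frac{(|I|/h)^{n-1}}{(i-1)!\,(n-i)!}
=\frac{(4n\rho)^{n-1}}{(n-1)!}\le e^n(4\rho)^{n-1},
$$
we get
$$
\|P^{(m)}\|_I\le\Lambda\left(\frac n{|I|}\right)^m,\qquad m\ge0\,.
\eqno (3.2)
$$

\medskip\par\noindent{\bf Step 2. The choice of the order.}
The function $g=f-P$ vanishes at $x_1,\dots,x_n$. By Rolle's
theorem, we can choose $n-1$ zeroes of $g'$ between these points,
then $n-2$ zeroes of $g''$ between the chosen zeroes of $g'$, and
so on. Let $y_j$ be the rightmost chosen zero of $g^{(j-1)}$, with
$y_1=x_n$. Then $y_j\in I$,
$$
x_*\ge y_1\ge\dots\ge y_n\ge h,\qquad
f^{(j-1)}(y_j)=P^{(j-1)}(y_j)\,.
$$
Lemma~2.1 and (3.2) provide $k$, $1\le k\le n$, such that
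$$
M_k\le\frac{e^n}{h}\,\Lambda\left(\frac n{|I|}\right)^{k-1}
=2\rho e^n\Lambda\left(\frac n{|I|}\right)^k.
\eqno (3.3)
$$

\medskip\par\noindent{\bf Step 3. The remainder.}
Since $g$ vanishes at $x_1,\dots,x_k$, for each $x\in I$ there is
$\xi\in I$ with
$$
g(x)=\frac{g^{(k)}(\xi)}{k!}\prod_{i=1}^k(x-x_i)\,.
$$
(Subtract from $g$ a multiple of the product so as to create one
more zero at $x$, and apply Rolle's theorem $k$ times.) Using
(3.2), (3.3), and $n^k/k!\le e^n$, we find
$$
\|g\|_I\le\frac{|I|^k}{k!}\left(M_k+\|P^{(k)}\|_I\right)
\le e^n(2\rho e^n+1)\Lambda\,.
$$
Finally, $\|P\|_I\le\Lambda$, whence
$$
\|f\|_I\le\left(1+e^n+2\rho e^{2n}\right)\Lambda
\le4\rho e^{2n}\Lambda=(4e^3\rho)^n\|f\|_E\,.
$$
This proves Theorem~C, and with it Theorem~B. \hfill $\Box$

\bigskip\centerline{\sc \S4. Variations and remarks}

\medskip\par\noindent{\bf 4.1 The exponent.}
Let $I=[0,1]$ and $E=[0,\delta]$, $0<\delta<1$. For $A\equiv1/e$
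and $f(x)=(x+\delta)/e$ we have $\N=0$ and
$\|f\|_I/\|f\|_E>1/(2\delta)$. Thus, when $\N=0$, the exponent in
(1.3) cannot be lowered. For $A\equiv d$ and $f(x)=x^d$ we have
$\N<ed$ and $\|f\|_I/\|f\|_E=\delta^{-d}$. So the linear growth of
the exponent in $\N$ is also necessary.

\medskip\par\noindent{\bf 4.2 Complex and vector values.}
Theorem~C holds, with the same constant, for $f$ with values in a
normed space. Choose a real-linear functional $\ell$ of norm one
with $\ell(f(x_*))=\|f\|_{[0,1]}$. The function $\ell\circ f$ has
the same Bang degree as $f$, and $\|\ell\circ f\|_E\le\|f\|_E$, so
Steps 1 and 2 applied to it give (3.3). Steps 1 and 3, with the
same nodes and the same $k$, then bound $\|\ell'\circ f\|_I$ for
every real-linear functional $\ell'$ of norm one.

\medskip\par\noindent{\bf 4.3 Finite smoothness and finite sets.}
Only the derivatives of order at most $n$ were used. Therefore,
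the theorem covers $f\in C^m([0,1])$ with the convention
$A(j)=+\infty$ for $j>m$: if $\N$ is finite, then $n\le m$.

The measure of $E$ served only to produce the nodes (3.1). Suppose
instead that $E\subset I$ consists of $2n+1$ points at mutual
distances at least $h>0$. After a reflection, $n+1$ of them lie in
$[0,x_*]$, and discarding the leftmost one we get (3.1). The same
proof, with $\rho=|I|/(2nh)\ge1$, gives
$$
\|f\|_I\le\left(\frac{2e^3|I|}{nh}\right)^n\|f\|_E\,.
$$

\medskip\par\noindent{\bf 4.4 Exact zeroes.}
If $f$ had $n$ zeroes in $[0,x_*]$, counted with multiplicities,
Rolle's theorem would give points $y_j$ contradicting Lemma~2.1.
Hence $f$ has at most $\N$ zeroes on each side of $x_*$. This is
the one-sided form of Bang's theorem on zeroes
\cite[Theorem~A]{NSV}, and it contains the uniqueness part of the
Denjoy-Carleman theorem.

\medskip\par\noindent{\bf 4.5 Rounding in the definition of the
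degree.}
In \cite{Rainer1, Rainer2} the sum (1.1) starts at
$\lceil\log\|f\|^{-1}_{[0,1]}\rceil+1$, which is natural when one
counts level crossings. The resulting degree is at least $\N$, so
Theorem~C holds for it too. The term $-1$ in the exponent of
$\varphi_\lambda$ is what allows us to work with (1.1) exactly as
it stands.

\begin{thebibliography}{99}

\bibitem{Bang0} T.~Bang, {\em Om quasi-analytiske Funktioner},
Thesis, University of Copenhagen, 1946.

\bibitem{Bang} T.~Bang, {\em The theory of metric spaces applied
to infinitely differentiable functions}, Math. Scand. {\bf 1}
(1953), 137--152.

\bibitem{Cohen} P.~J.~Cohen, {\em A simple proof of the
Denjoy-Carleman theorem}, Amer. Math. Monthly {\bf 75} (1968),
26--31.

\bibitem{Hormander} L.~H\"ormander, {\em The Analysis of Linear
Partial Differential Operators~I}, Springer, 1983.

\bibitem{JM} B.~Jaye and M.~Mitkovski, {\em Quantitative
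uniqueness properties for $L^2$ functions with fast decaying, or
sparsely supported, Fourier transform}, arXiv:1808.02149.

\bibitem{NSV} F.~Nazarov, M.~Sodin and A.~Volberg, {\em Lower
bounds for quasianalytic functions, I. How to control smooth
functions}, Math. Scand. {\bf 95} (2004), 59--79;
arXiv:math/0208233.

\bibitem{Rainer1} A.~Rainer, {\em Quantitative tame properties of
differentiable functions with controlled derivatives},
arXiv:2208.04006.

\bibitem{Rainer2} A.~Rainer, {\em Effective quasianalytic Remez
inequalities on tame sets}, arXiv:2606.08183.

\bibitem{Remez} E.~Remez, {\em Sur une propri\'et\'e extr\'emale
des polyn\^omes de Tchebychef}, Comm. Inst. Sci. Kharkow {\bf 13}
(1936), 93--95.

\bibitem{Yomdin} Y.~Yomdin, {\em Remez-type inequality for smooth
functions}, arXiv:1306.3641.

\end{thebibliography}

\end{document}
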